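\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^0}
\newcommand{\B}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dusb}{\mathrm{DUSB}}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{A short proof of the classification of\\ bounded Baire class $\xi$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending work of Kechris and Louveau, Kiss proved that a bounded Baire class $\xi$ function has separation rank at most $\omega^\lambda$ exactly when it is, up to a constant, the alternating sum of a decreasing sequence of semi-Borel class $\xi$ functions of length at most $\omega^\lambda$. We give a short proof that treats all $\xi$ and $\lambda$ at once. It needs no derivatives, no change of topology, no induction on $\lambda$ and no earlier results on ranks. The separating sets are obtained by minimizing an explicit ordinal weight. We also deduce Kiss's description of the same classes by pseudouniform limits.
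\end{abstract}

\section{Introduction}

The \emph{separation rank} of a real function $f$ measures how long a transfinite difference of sets must be in order to separate $\{f\le p\}$ from $\{f\ge q\}$ for $p<q$. For Baire class 1 functions it goes back to Bourgain \cite{B}.

Kechris and Louveau \cite{KL} studied the classes $\B_1^\lambda$ of bounded functions on a compact metric space for which this rank is at most $\omega^\lambda$. They characterized the members of $\B_1^\lambda$ by alternating sums of upper semi-continuous functions, and they showed that pseudouniform limits lead from each class to the next. Leung and Tang \cite{LT} generalized the second result, still for compact spaces. Elekes and Vidny\'anszky \cite{EV} verified the existence of the alternating expansion on arbitrary Polish spaces.

Elekes, Kiss and Vidny\'anszky \cite{EKV} developed ranks for Baire class $\xi$ functions on Polish spaces, which give classes $\B_\xi^\lambda$. Kiss \cite{Ki} then extended both characterizations to these classes. His main theorem states that a bounded Baire class $\xi$ function is in $\B_\xi^\lambda$ if and only if it has an alternating expansion of length at most $\omega^\lambda$.

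The proof in \cite{Ki}, the only one we know in this generality, begins with $\xi=1$. One implication passes through characteristic functions and step functions to uniform limits. The other is a simultaneous transfinite induction on two statements about oscillation derivatives. The general case then follows by refining the topology. Along the way the proof uses several theorems of \cite{EKV}: the essential equality of the separation and oscillation ranks, their essential additivity, approximation by step functions of controlled rank, and the description of the separation rank by finer topologies.

Here we prove the theorem from the definitions (Theorem \ref{t:main}). The value of an alternating sum at a point $x$ is the measure of the set on which a certain ordinal-valued function $r_x$ of a real variable is odd. We give every ordinal-valued step function a weight below $\omega^\lambda$ by integrating its Cantor normal form coefficientwise. A lightest step function above $r_x$ must agree with $r_x$ outside a set of small measure, and this yields the separating sets. It also shows that these sets form an algebra, after which the converse is the iteration from the proof of the Tietze extension theorem. In Section \ref{s:gen} we derive the theorem on pseudouniform limits. Only there do we use Kuratowski's refinement theorem, since finer topologies occur in the statement.

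The weight is the ingredient that we believe to be new. Describing a transfinite difference by the parity of an ordinal is classical, see \cite[22.E]{K}, and \cite{DDW} treats Bourgain's rank in terms of such ``mind changes''. Termwise addition of alternating sums, and the truncation of blocks in Section \ref{s:gen}, are taken from \cite{Ki}, which builds on \cite{KL}. The fact that averaging does not raise an ordinal index past a power of $\omega$ has an analogue for Szlenk indices of convex hulls \cite{LPR}, which we do not use.

\section{Preliminaries}

We fix a Polish space $(X,\tau)$ and an ordinal $1\le\xi<\omega_1$. Our notation for Borel classes follows \cite{K}. The class $\Sig_\xi$ contains $\emptyset$ and $X$ and is closed under countable unions and finite intersections. Recall that the Baire class $\xi$ functions are the $\Sig_{\xi+1}$-measurable ones, and that they form a vector space closed under uniform limits \cite[\S 24]{K}.

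A function $g:X\to\R$ is of \emph{semi-Borel class $\xi$} if $\{g<t\}\in\Sig_\xi$ for all $t\in\R$. We write $\dusb_\xi$ for the family of decreasing sequences $(f_\eta)_{\eta<\theta}$, $\theta<\omega_1$, of bounded non-negative functions of this kind, required to tend to $0$ pointwise when $\theta$ is a limit.

Lebesgue measure is denoted by $\mu$. An ordinal is \emph{even} if it has the form $2\cdot\eta$, and \emph{odd} otherwise. Thus limit ordinals are even, and the odd ordinals are the successors of the even ones.

\subsection{The separation rank}

Consider decreasing sequences $(F_\eta)_{\eta<\theta}$ of $\boldsymbol{\Pi}^0_\xi$ sets with $\theta<\omega_1$ and $F_0=X$. Put $F_\eta=\emptyset$ for $\eta\ge\theta$, and require that $F_\eta=\bigcap_{\zeta<\eta}F_\zeta$ for every limit $\eta\le\theta$. For $A,B\subseteq X$, let $\alpha_\xi(A,B)$ be the least length $\theta$ of such a sequence with
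$$
A\subseteq\bigcup_{\eta\text{ even}}(F_\eta\setminus F_{\eta+1})\subseteq X\setminus B,
$$
or $\omega_1$ if there is none. For $f:X\to\R$, let $\alpha_\xi(f)$ be the supremum of $\alpha_\xi(\{f\le p\},\{f\ge q\})$ over rationals $p<q$. Allowing real $p<q$ does not change this supremum. As in \cite{Ki}, for $1\le\lambda<\omega_1$ we set
$$
\B_\xi^\lambda=\{f: f\text{ is bounded, of Baire class $\xi$, and }\alpha_\xi(f)\le\omega^\lambda\}.
$$

\subsection{Counters}

Let $\kappa$ be a countable limit ordinal. A \emph{$\kappa$-counter} is a map $\rho:X\to\kappa$ such that $\{\rho\le\eta\}\in\Sig_\xi$ for every $\eta<\kappa$. A \emph{$\kappa$-set} is a set of the form $\{\rho\text{ odd}\}$, where $\rho$ is a $\kappa$-counter.

If $\rho$ is a $\kappa$-counter, then $\{\rho<\eta\}=\bigcup_{\zeta<\eta}\{\rho\le\zeta\}\in\Sig_\xi$. Hence $\rho+1$ is a $\kappa$-counter, and the complement of a $\kappa$-set is a $\kappa$-set. Moreover, a $\kappa$-set is a countable union of sets $\{\rho\le\eta\}\setminus\{\rho<\eta\}$, so it is in $\Sig_{\xi+1}$. Its characteristic function is therefore of Baire class $\xi$.

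\begin{lemma}\label{l:min}
Let $(U_i)$ be a countable cover of $X$ by $\Sig_\xi$ sets, and let $w_i<\kappa$. Then $\rho(x)=\min\{w_i:x\in U_i\}$ is a $\kappa$-counter.
\end{lemma}
\begin{proof}
We have $\{\rho\le\eta\}=\bigcup\{U_i:w_i\le\eta\}$.
\end{proof}

\begin{lemma}\label{l:sep}
We have $\alpha_\xi(f)\le\kappa$ if and only if for all reals $p<q$ there is a $\kappa$-counter that is even on $\{f\le p\}$ and odd on $\{f\ge q\}$.
\end{lemma}
\begin{proof}
Extend a separating sequence of length at most $\kappa$ to length $\kappa$ by empty sets. Each $x$ lies in $F_\eta\setminus F_{\eta+1}$ for exactly one $\eta<\kappa$, which we call $\rho(x)$. Then $\{\rho\le\eta\}=X\setminus F_{\eta+1}$, so $\rho$ is a counter, and it has the required parities. Conversely, given $\rho$, take $F_\eta=\{\rho\ge\eta\}$ for $\eta<\kappa$.
\end{proof}

\section{Alternating sums and the separation rank}

\begin{definition}[\cite{KL,Ki}]
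The partial sums of $(f_\eta)_{\eta<\theta}\in\dusb_\xi$ are given by $S_0=0$, by $S_{\eta+1}=S_\eta+f_\eta$ for even $\eta$, by $S_{\eta+1}=S_\eta-f_\eta$ for odd $\eta$, and by $S_\eta=\sup\{S_\zeta:\zeta<\eta\text{ even}\}$ for limit $\eta$. The \emph{alternating sum} of the sequence is $S_\theta$. We let $\len_\xi(f)$ be the least $\theta$ for which $f$ differs by a constant from such a sum, or $\omega_1$ if there is no such $\theta$.
\end{definition}

\begin{remark}
For even $\eta$, the recursion says that $S_\eta$ is the sum of the non-negative terms $f_\zeta-f_{\zeta+1}$ over even $\zeta<\eta$. Appending zeros to a sequence does not affect its sum. So for a countable limit ordinal $\kappa$, the inequality $\len_\xi(f)\le\kappa$ means that
\begin{equation}\label{e:alt}
f=c+\sum_{\eta<\kappa\text{ even}}(f_\eta-f_{\eta+1})
\end{equation}
for some $c\in\R$ and $(f_\eta)_{\eta<\kappa}\in\dusb_\xi$.
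\end{remark}

\begin{theorem}\label{t:main}
Let $1\le\lambda<\omega_1$ and $\kappa=\omega^\lambda$. For a bounded function $f:X\to\R$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\alpha_\xi(f)\le\kappa$;
\item[\rm(ii)] $\len_\xi(f)\le\kappa$;
\item[\rm(iii)] $f=c+\sum_{k\in\N}a_k\chi_{H_k}$, where $c\in\R$, $a_k\ge0$, $\sum_k a_k<\infty$, and each $H_k$ is a $\kappa$-set.
\end{enumerate}
These conditions imply that $f$ is of Baire class $\xi$. In particular, $f\in\B_\xi^\lambda$ if and only if $\len_\xi(f)\le\omega^\lambda$.
\end{theorem}

\begin{remark}
The last assertion is the theorem of \cite[Section 3]{Ki}. The usual convention $\lambda\ge1$ is necessary, since the characteristic function of a non-empty proper closed set has length $1$ and separation rank greater than $1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
The series in (iii) converges uniformly, so its sum is of Baire class $\xi$. Note also that each of the three conditions is preserved when we add a constant to $f$ or multiply it by a positive number.

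\medskip
(ii)$\Rightarrow$(i). We may assume that \eqref{e:alt} holds with $c=0$ and $f_0\le1$. Let $p<q$. Choose a rational $\eps\in(0,1)$ with $4\eps<q-p$, and put $I=[\eps,1)$. For $x\in X$ define a non-increasing function $r_x:I\to\kappa$ by
$$
r_x(t)=\min\{\eta<\kappa:f_\eta(x)<t\}.
$$
We have $r_x(t)=\eta+1$ exactly when $t\in(f_{\eta+1}(x),f_\eta(x)]$. For even $\eta$ these intervals are disjoint subsets of $(0,1]$ of total length $f(x)$. Therefore
\begin{equation}\label{e:layer}
\bigl|f(x)-\mu\{r_x\text{ odd}\}\bigr|\le\eps.
\end{equation}

Let $\mathcal S$ be the countable set of functions $s:I\to\kappa$ that are constant on the pieces of some finite partition of $I$ into intervals $[u,v)$ with rational endpoints. For $s\in\mathcal S$ put
$$
U_s=\{x\in X:r_x\le s\text{ on }I\}.
$$
This is the intersection of the sets $\{f_{s(u)}<u\}$ over the finitely many pieces $[u,v)$, so $U_s\in\Sig_\xi$. These sets cover $X$, because $r_x$ is bounded by the constant $r_x(\eps)$.

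For $\eta<\kappa$ and $\zeta<\lambda$, let $\eta[\zeta]\in\N$ be the coefficient of $\omega^\zeta$ in the Cantor normal form of $\eta$. Two ordinals are compared at the largest exponent where their coefficients differ. Fix numbers $\delta_\zeta>0$ with $\sum_{\zeta<\lambda}\delta_\zeta\le\eps$. Define the \emph{weight} of $s\in\mathcal S$ to be the ordinal $w(s)<\kappa$ with coefficients
$$
w(s)[\zeta]=\left\lfloor\frac1{\delta_\zeta}\int_I s(t)[\zeta]\,dt\right\rfloor\qquad(\zeta<\lambda).
$$
Only finitely many of these are non-zero, as $s$ has finite range.

\begin{claim}\label{c:light}
If $s$ has the least weight among the members of $\mathcal S$ with $x\in U_s$, then $\mu\{s\ne r_x\}\le\eps$.
\end{claim}
\begin{proof}
Let $E_\zeta$ be the set of $t\in I$ for which $\zeta$ is the largest exponent with $s(t)[\zeta]\ne r_x(t)[\zeta]$. These sets partition $\{s\ne r_x\}$, so it suffices to show that $\mu(E_\zeta)\le\delta_\zeta$ for each $\zeta$.

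Suppose that $\mu(E_\zeta)>\delta_\zeta$. Since $r_x$ is monotone with countable range, $E_\zeta$ is a countable disjoint union of intervals (possibly degenerate) on each of which $r_x$ is constant. Hence it contains a set $E$ with $\mu(E)\ge\delta_\zeta$ that is a finite union of rational intervals $[u,v)$ on each of which $r_x$ is constant. Let $s'$ equal $r_x$ on $E$ and $s$ elsewhere. Then $s'\in\mathcal S$ and $x\in U_{s'}$.

At every $t\in I$, the ordinals $s'(t)$ and $s(t)$ have the same coefficients at all exponents above $\zeta$. So the same is true of $w(s')$ and $w(s)$. Since $r_x\le s$, we also have $s'(t)[\zeta]\le s(t)[\zeta]-\chi_E(t)$, and integrating gives $w(s')[\zeta]\le w(s)[\zeta]-1$. Thus $w(s')<w(s)$, a contradiction.
\end{proof}

Let $e(s)=1$ if $\mu\{s\text{ odd}\}\ge(p+q)/2$, and $e(s)=0$ otherwise. As $\kappa$ is a limit, $2\cdot w(s)+e(s)<\kappa$. By Lemma \ref{l:min},
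$$
\rho(x)=\min\{2\cdot w(s)+e(s):s\in\mathcal S,\ x\in U_s\}
$$
is a $\kappa$-counter. An $s$ attaining this minimum has the least weight among those with $x\in U_s$. So \eqref{e:layer} and Claim \ref{c:light} give
$$
\bigl|f(x)-\mu\{s\text{ odd}\}\bigr|\le2\eps<\frac{q-p}2.
$$
It follows that $e(s)=0$ if $f(x)\le p$, and $e(s)=1$ if $f(x)\ge q$. The parity of $\rho(x)$ is that of $e(s)$, so Lemma \ref{l:sep} yields (i).

\medskip
(iii)$\Rightarrow$(ii). Write $H_k=\{\rho_k\text{ odd}\}$ with $\kappa$-counters $\rho_k$, and put
$$
f_\eta=\sum_k a_k\chi_{\{\rho_k>\eta\}}\qquad(\eta<\kappa).
$$
This is a decreasing sequence of bounded non-negative functions. We have $f_\eta(x)<t$ if and only if there is a finite $J\subseteq\N$ such that $\sum_{k\notin J}a_k<t$ and $\rho_k(x)\le\eta$ for all $k\in J$. This shows both that $\{f_\eta<t\}\in\Sig_\xi$ and that $f_\eta\to0$ pointwise. Finally, $f_\eta-f_{\eta+1}=\sum_k a_k\chi_{\{\rho_k=\eta+1\}}$, and summing over even $\eta$ gives \eqref{e:alt}.

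\medskip
(i)$\Rightarrow$(iii). First observe that the $\kappa$-sets form an algebra. Complements were treated above. If $H$ and $H'$ are $\kappa$-sets, then $g=\chi_H+\chi_{H'}$ satisfies (iii), and hence (i) by the two implications already proved. Lemma \ref{l:sep} with $p=1$ and $q=2$ now shows that $H\cap H'$ is a $\kappa$-set.

We may assume that $0\le f\le1$. Put $a_k=\frac13(\frac23)^k$. We choose $\kappa$-sets $H_k$ recursively so that
$$
g_k=f-\sum_{i<k}a_i\chi_{H_i}\quad\text{satisfies}\quad 0\le g_k\le3a_k.
$$
This holds for $k=0$. Given $H_0,\dots,H_{k-1}$, the function $f-g_k$ has a constant value $c_P$ on each atom $P$ of the finite algebra that they generate. By Lemma \ref{l:sep} there are $\kappa$-sets $G_P$ with
$$
\{f\ge c_P+2a_k\}\subseteq G_P\subseteq\{f>c_P+a_k\}.
$$
The $\kappa$-set $H_k=\bigcup_P(P\cap G_P)$ lies between $\{g_k\ge2a_k\}$ and $\{g_k>a_k\}$. Therefore $0\le g_{k+1}\le2a_k=3a_{k+1}$. Since $g_k\to0$, we obtain $f=\sum_k a_k\chi_{H_k}$.
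\end{proof}

\begin{remark}
The proof of the equivalence used only that $\Sig_\xi$ contains $\emptyset$ and $X$ and is closed under countable unions and finite intersections. It is thus valid for any such family of subsets of any set, for example for the open sets of an arbitrary topological space.
\end{remark}

\section{Generating the classes by pseudouniform limits}\label{s:gen}

Call a Polish topology $\tau'$ on $X$ \emph{admissible} if $\tau\subseteq\tau'\subseteq\Sig_\xi$. Borel classes and counters continue to refer to $\tau$. Given countably many $\Sig_\xi$ sets, there is an admissible topology in which all of them are open. For $\xi=1$ this is trivial. For $\xi>1$, write the sets as countable unions of $\boldsymbol{\Delta}^0_\xi$ sets and apply Kuratowski's theorem \cite[22.18]{K}, by which countably many $\boldsymbol{\Delta}^0_\xi$ sets can be made clopen in an admissible topology.

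\begin{definition}[\cite{KL,Ki}]
Let $\tau'$ be admissible and let $(f_n)_{n\in\N}$ be a sequence of real functions on $X$. For $\eps>0$ and a $\tau'$-closed set $F$, obtain $D_\eps(F)$ by removing from $F$ every $\tau'$-open set $U$ such that, for some $N$,
$$
\sup\{|f_m(y)-f_n(y)|:m,n\ge N,\ y\in U\cap F\}<\eps.
$$
The operation $D_\eps$ is monotone; let $D_\eps^j$ be its $j$th iterate. We say that $f_n\to f$ \emph{pseudouniformly in $\tau'$} if $f_n\to f$ pointwise and $\bigcap_{j\in\N}D_\eps^j(X)=\emptyset$ for all $\eps>0$.

For a family $\mathcal F$ of bounded Baire class $\xi$ functions, $\Phi(\mathcal F)$ consists of the bounded Baire class $\xi$ functions $f$ with the following property: there are $f_n\in\mathcal F$ and an admissible $\tau'$ such that $f$ and all $f_n$ are of Baire class 1 in $\tau'$, and $f_n\to f$ pseudouniformly in $\tau'$. Set $\Phi_0=\B_\xi^1$, and $\Phi_\lambda=\Phi(\bigcup_{\eta<\lambda}\Phi_\eta)$ for $0<\lambda<\omega_1$.
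\end{definition}

For $\xi=1$ the only admissible topology is $\tau$, so the next statement covers both theorems of \cite[Section 4]{Ki}.

\begin{theorem}
$\Phi_\lambda=\B_\xi^{\lambda+1}$ for all $\lambda<\omega_1$.
\end{theorem}
\begin{proof}
By induction it suffices to show that $\Phi(\mathcal F)=\B_\xi^{\lambda+1}$, where $\lambda\ge1$ and $\mathcal F=\bigcup_{\eta<\lambda}\B_\xi^{\eta+1}$. Put $\kappa=\omega^\lambda$, so that $\omega^{\lambda+1}=\kappa\cdot\omega$.

Let $f\in\Phi(\mathcal F)$, as witnessed by $(f_n)$ and $\tau'$. Let $p<q$ and $\eps=(q-p)/3$. Since $\mathcal F\subseteq\B_\xi^\lambda$, there are $\kappa$-counters $\rho_n$ that are even on $\{f_n\le p+\eps\}$ and odd on $\{f_n\ge q-\eps\}$. Put $F_j=D_\eps^j(X)$, and let $V_{j,n}$ be the union of all $\tau'$-open sets $U$ with $|f_n-f|\le\eps$ on $U\cap F_j$. The definition of $D_\eps$ gives $F_j\setminus F_{j+1}\subseteq\bigcup_n V_{j,n}$. Hence the $\Sig_\xi$ sets
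$$
(V_{j,n}\setminus F_{j+1})\cap\{\rho_n\le\eta\}\qquad(j,n\in\N,\ \eta<\kappa)
$$
cover $X$. Assign to them the ordinals $\kappa\cdot j+\eta$, and let $\rho$ be the $(\kappa\cdot\omega)$-counter given by Lemma \ref{l:min}.

A point $x\in F_j\setminus F_{j+1}$ lies in one of these sets with first index $j$, and in none with a smaller first index. So $\rho(x)=\kappa\cdot j+\rho_n(x)$ for some $n$ with $x\in V_{j,n}$, and for this $n$ we have $|f_n(x)-f(x)|\le\eps$. Thus $\rho$ is even on $\{f\le p\}$ and odd on $\{f\ge q\}$. By Lemma \ref{l:sep}, $f\in\B_\xi^{\lambda+1}$.

Conversely, let $f\in\B_\xi^{\lambda+1}$. By Theorem \ref{t:main}, $f=c+\sum_k a_k\chi_{\{\rho_k\text{ odd}\}}$ with summable $a_k\ge0$ and $(\kappa\cdot\omega)$-counters $\rho_k$. Write $\rho_k=\kappa\cdot m_k+\sigma_k$, where $m_k:X\to\N$ and $\sigma_k:X\to\kappa$. Choose even ordinals $\theta_n<\kappa$ increasing to $\kappa$, and put
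$$
\rho_{k,n}=(\theta_n+2)\cdot m_k+\min(\sigma_k,\theta_n),\qquad
f_n=c+\sum_k a_k\chi_{\{\rho_{k,n}\text{ odd}\}}.
$$
If $\sigma_k(y)\le\theta_n$, then $\rho_{k,n}(y)$ and $\rho_k(y)$ have the same parity.

Since $\rho_{k,n}$ is a non-decreasing function of $\rho_k$, each set $\{\rho_{k,n}\le\zeta\}$ is a countable union of sets $\{\rho_k\le\zeta'\}$. The values of $\rho_{k,n}$ lie below $(\theta_n+2)\cdot\omega=\omega^{\eta+1}$, where $\eta<\lambda$ is the leading exponent of $\theta_n+2$. So $\rho_{k,n}$ is an $\omega^{\eta+1}$-counter for every $k$, and $f_n\in\mathcal F$ by Theorem \ref{t:main}. Take an admissible $\tau'$ in which all the sets $\{\rho_k\le\zeta\}$ are open. The same theorem, applied to $(X,\tau')$ with $\xi=1$, shows that $f$ and all $f_n$ are of Baire class 1 in $\tau'$.

It remains to check the convergence. Given $\eps>0$, choose $K$ with $\sum_{k>K}a_k\le\eps/3$, and put $G_j=\{m_0+\dots+m_K\ge j\}$. For $x\in G_j\setminus G_{j+1}$ consider the $\tau'$-open neighborhood
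$$
U=\{y:\rho_k(y)\le\rho_k(x)\text{ for all }k\le K\}.
$$
On $U$ we have $m_k\le m_k(x)$ for $k\le K$, so $U$ misses $G_{j+1}$. This shows that all the sets $G_j$ are $\tau'$-closed. If $y\in U\cap G_j$, then $m_k(y)=m_k(x)$, and hence $\sigma_k(y)\le\sigma_k(x)$, for all $k\le K$. Consequently
$$
|f_n-f|\le\eps/3\ \text{ on }U\cap G_j\quad\text{whenever }\theta_n\ge\max_{k\le K}\sigma_k(x).
$$
As $x$ and $\eps$ were arbitrary, $f_n\to f$ pointwise. The same estimate gives $D_\eps(G_j)\subseteq G_{j+1}$, and so $\bigcap_j D_\eps^j(X)\subseteq\bigcap_j G_j=\emptyset$. Thus $f\in\Phi(\mathcal F)$.
\end{proof}

\end{document}
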